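\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,latexsym,times}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{cor}[te]{Corollary}
\newtheorem{fac}[te]{Fact}
\newtheorem{ex}[te]{Example}

\def\dok{\noindent{\bf Proof. }}
\def\kdok{\hfill $\Box$ \par \vspace*{2mm}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\o{\omega}
\def\k{\kappa}
\def\l{\lambda}
\def\s{\sigma}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\fd{{\mathfrak d}}
\def\fh{{\mathfrak h}}
\def\A{{\mathbb A}}
\def\B{{\mathbb B}}
\def\N{{\mathbb N}}
\def\CH{{\mathcal H}}
\def\la{\langle}
\def\ra{\rangle}
\def\cat{{}^{\smallfrown}}
\def\rest{\!\upharpoonright\!}
\DeclareMathOperator{\rp}{rp}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Fin}{Fin}

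\begin{document}
\thispagestyle{plain}
\begin{center}
{\large\bf ANTICHAINS IN REDUCED POWERS\\[1mm] OF COLLAPSING ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $\rp(\B)$ be the countable power of a Boolean algebra $\B$ modulo the Fr\'echet filter,
and let $\rp^n$ be the $n$-th iterate of this operation.
We give a short combinatorial proof of Kurili\'c's classification of the completions of the algebras $\rp^n(\Col(\l,\k))$.
For cardinals $\l\geq\o$ and $\k\geq 2$ with $\k\l>\o$ and for $n\geq 1$ we obtain
$$
\ro(\rp^n(\Col(\l,\k)))\cong\Col(\o_1,(\k^{<\l})^\o),
$$
provided that either $\cf(\l)\leq\o_1$, or $\cf(\l)\leq\fc$ and $\fh=\o_1$.
Thus for $\cf(\l)=\o$ the isomorphism is a theorem of ZFC:
the earlier hypotheses on $\fh$, $\fb$, $\fd$, $0^\sharp$ and cardinal arithmetic can be omitted.
\end{abstract}

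\section{Introduction}\label{S1}

This note concerns the reduced powers $\rp(\B):=\B^\o/\Phi$, where $\B$ is a Boolean algebra
and $\Phi$ is the filter of cofinite subsets of $\o$, and their iterates $\rp^n(\B)$, $n\in\N=\{1,2,\dots\}$.
Our $\B$ will be a collapsing algebra $\Col(\l,\k)$, that is, the completion of ${}^{<\l}\k$ ordered by reverse inclusion.
Such iterates arise in Kurili\'c's work on posets of copies of ordinals \cite{Kord,Kordu}.

Several related quotients have been studied.
Balcar, Pelant and Simon \cite{BPS} found a dense tree of height $\fh$ in $P(\o)/\Fin\cong\rp(2)$.
The reduced power of $P(\o)/\Fin$ was examined by Dow \cite{Dow},
and that of the Cantor algebra by Balcar and Hru\v s\'ak \cite{BH}.
For singular $\k$ of countable cofinality, the completion of $P(\k)/[\k]^{<\k}$ is $\Col(\o_1,\k^\o)$ if $2^\k=\k^\o$
(Balcar and Simon \cite{BS1}), and it always has a complete subalgebra of this form (Kojman and Shelah \cite{KS}).

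The result that interests us is the main theorem of Kurili\'c \cite[Theorem 7.1]{Kur}. Suppose that
\begin{itemize}
\item[($\ast$)] {\it $\l$ is an infinite cardinal, $\k\geq 2$ is a cardinal, and at least one of them is uncountable.}
\end{itemize}
The theorem says that if SCH holds, $\fh=\o_1$ and $\cf(\l)\leq\fc$, then for all $n\in\N$
\begin{equation}\label{EQ1}
\ro(\rp^n(\Col(\l,\k)))\cong\Col(\o_1,(\k^{<\l})^\o)
\end{equation}
and, with the power evaluated,
\begin{equation}\label{EQ2}
\ro(\rp^n(\Col(\l,\k)))\cong
\begin{cases}
\Col(\o_1,\fc), & \k^{<\l}\leq\fc;\\
\Col(\o_1,\k^{<\l}), & \k^{<\l}>\fc,\ \cf(\k^{<\l})>\o;\\
\Col(\o_1,(\k^{<\l})^+), & \k^{<\l}>\fc,\ \cf(\k^{<\l})=\o.
\end{cases}
\end{equation}
It gives the same conclusions if $\cf(\l)=\o$, $\fb=\fd$ and $0^\sharp$ does not exist.
The proof in \cite{Kur} determines which cardinals are collapsed in generic extensions,
by separate arguments depending on $\cf(\l)$ and $\cf(\k^{<\l})$.
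Its tools include Baumgartner's almost disjoint families, scales, and the Covering Lemma applied in the extension.

We prove (\ref{EQ1}) by writing down $\o_1$ antichains of $\rp(\Col(\l,\k))$ whose union is dense.
The idea is easiest to see for $\l=\o$.
A condition $p$ then consists of countably many finite sequences $p(i)$, so some $\a<\o_1$ occurs in none of them.
Append $\a$ to each $p(i)$, and after it a code for $p\rest i$.
The first occurrence of $\a$ shows where the code begins, and different conditions have different codes at almost all $i$.
So, for a fixed $\a$, the conditions obtained in this way form an antichain.

Section \ref{S2} collects the background.
In Section \ref{S3} we prove a version of the classical characterization of $\Col(\o_1,\nu)$.
In Section \ref{S4} we carry out the construction just described, for all $\l$ at once.
In Section \ref{S5} we conclude that (\ref{EQ1}) holds in ZFC if $\cf(\l)\leq\o_1$, and under $\fh=\o_1$ if $\cf(\l)\leq\fc$,
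and we deduce the whole of Kurili\'c's theorem.
Apart from elementary facts, the proof of (\ref{EQ1}) quotes only the base matrix theorem of \cite{BPS},
and only when $\cf(\l)>\o_1$. SCH is used just to pass from (\ref{EQ1}) to (\ref{EQ2}).

We keep from \cite{Kur} the dense set of conditions, the use of a characterization of collapsing algebras,
and the reduction to $n=1$.
Labels are appended to the coordinates of a condition in \cite[Theorems 6.1 and 6.3]{Kur},
and the countability of the set of ordinals occurring in a condition is used in \cite[Theorem 6.6]{Kur}.
Coding a function by its initial segments is the construction of almost disjoint families that goes back to Sierpi\'nski and Tarski.
What we add is to mark the position of the label (Proposition \ref{P1}(b)) and to label each condition by its own code.
For uncountable $\cf(\l)$ our statement is \cite[Theorem 5.4(a)]{Kur};
for $\cf(\l)=\o$ it removes the additional hypotheses from \cite[Theorem 6.9]{Kur}.

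\section{Definitions and known facts}\label{S2}

\noindent
{\bf Boolean algebras.}
All algebras are non-trivial and $\B^+:=\B\setminus\{0\}$.
An {\it antichain} is a set of pairwise disjoint elements of $\B^+$,
and a {\it partition} of $b\in\B^+$ is a maximal antichain below $b$.
A set $D\subset\B^+$ is {\it dense} if every element of $\B^+$ has an element of $D$ below it.
$\B^+$ is {\it $\s$-closed} if every decreasing $\o$-sequence in $\B^+$ has a lower bound in $\B^+$.
The {\it completion} $\ro(\B)$ is the complete algebra containing $\B$ as a dense subalgebra.
Complete algebras with order-isomorphic dense subsets are isomorphic.
The symbol $\subset$ allows equality.

\medskip\noindent
{\bf Cardinals.}
As usual, $\fc=2^\o$ and $\fh$ is the distributivity number of $P(\o)/\Fin$.
A family of infinite subsets of $\o$ is {\it almost disjoint} if any two of its members have finite intersection.
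Every infinite subset of $\o$ carries such a family of size $\fc$.

\begin{fac}[\cite{BPS}; see also {\cite[Theorem 6.20]{Blas}}]\label{F1}
There are almost disjoint families $\CH_\b\subset[\o]^\o$, $\b<\fh$, such that for each $X\in[\o]^\o$
there is $M\in\bigcup_{\b<\fh}\CH_\b$ with $M\setminus X$ finite.
\end{fac}

SCH states that $\theta^{\cf(\theta)}=\theta^+$ for all singular $\theta>2^{\cf(\theta)}$.
By a theorem of Jensen it holds if $0^\sharp$ does not exist (see \cite[Chapter 18]{Jech}).
The next computation is standard.

\begin{fac}\label{F2}
{\rm (SCH)} Let $\theta\geq 2$ be a cardinal. If $\theta\leq\fc$, then $\theta^\o=\fc$.
If $\theta>\fc$, then $\theta^\o=\theta$ for $\cf(\theta)>\o$, and $\theta^\o=\theta^+$ for $\cf(\theta)=\o$.
\end{fac}
\dok
We use induction on $\theta$. The first case is clear and the last is an instance of SCH.
If $\theta>\fc$ and $\cf(\theta)>\o$, then all $\o$-sequences in $\theta$ are bounded, so
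$\theta^\o\leq\sum_{\a<\theta}|\a|^\o\leq\sum_{\a<\theta}\max\{\fc,|\a|^+\}=\theta$.
\kdok

\noindent
{\bf Reduced powers.}
The elements of $\rp(\B)$ are the classes $[b]$ of sequences $b\in\B^\o$ under eventual equality,
and the operations are computed coordinatewise.
In particular, $[b]\neq 0$ iff $b(i)\neq 0$ for infinitely many $i$. The following is well known.

\begin{fac}\label{F3}
For every Boolean algebra $\B$,

(a) $\rp(\B)^+$ is $\s$-closed;

(b) $\ro(\rp(\B))\cong\ro(\rp(\ro(\B)))$.
\end{fac}
\dok
(a) Let $[b_0]\geq[b_1]\geq\cdots$ be non-zero.
Choose $i_0<i_1<\cdots$ such that $b(i_k):=\bigwedge_{j\leq k}b_j(i_k)\neq 0$, and put $b(i):=0$ for all other $i$.
Then $0\neq[b]\leq[b_j]$ for all $j$.

(b) Shrinking each non-zero coordinate to an element of $\B^+$, we see that $\rp(\B)$ is a dense subalgebra of $\rp(\ro(\B))$.
\kdok

\section{Algebras with completion {\boldmath$\Col(\o_1,\nu)$}}\label{S3}

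The next theorem is a form of the characterization of collapsing algebras that originates with McAloon;
compare \cite[Theorem 1.15]{BS2} and \cite[Theorem 3.1]{Kur}. The proof is the usual construction of a dense tree.

\begin{te}\label{T1}
Let $\A$ be a Boolean algebra and $\nu$ an infinite cardinal such that

(i) $\A^+$ is $\s$-closed;

(ii) $\A$ has an antichain of size $\nu$ below each $a\in\A^+$, and no larger antichains;

(iii) some dense subset of $\A^+$ is a union of $\o_1$ antichains.

\noindent
Then $\ro(\A)\cong\Col(\o_1,\nu)$.
\end{te}
\dok
Enlarge the antichains from (iii) to maximal antichains $A_\a$, $\a<\o_1$, of $\A$.
The set $D_\a$ of those elements of $\A^+$ that lie below a member of $A_\a$ is dense in $\ro(\A)$.
Each $b\in\ro(\A)^+$ has a partition into exactly $\nu$ elements of $D_\a$:
extend an antichain of size $\nu$ below $b$ to a partition of $b$, partition each piece into elements of $D_\a$, and use (ii).

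We define $b_s\in\ro(\A)^+$, for $s\in{}^{<\o_1}\nu$, by recursion. Put $b_\emptyset:=1$.
If $\dom(s)=\a$, let $\la b_{s\cat\xi}:\xi<\nu\ra$ list without repetitions a partition of $b_s$ into elements of $D_\a$.
If $\dom(s)$ is a limit ordinal, put $b_s:=\bigwedge_{\b<\dom(s)}b_{s\upharpoonright(\b+1)}$; this is non-zero by (i).
Proper extensions give strictly smaller elements and incomparable sequences give disjoint ones,
so $s\mapsto b_s$ is an order embedding of $\la{}^{<\o_1}\nu,\supset\ra$.
We have to check that its range is dense.

We show by induction on $\a<\o_1$ that each $a\in\A^+$ meets some $b_s$ with $\dom(s)=\a$.
The initial and successor steps are immediate.
For limit $\a$ take $\a_0<\a_1<\cdots$ cofinal in $\a$.
By the induction hypothesis we can choose $a\geq a_0\geq a_1\geq\cdots$ in $\A^+$ and $s_k\in{}^{\a_k}\nu$ with $a_k\leq b_{s_k}$.
By (i) the elements $a_k$ have a lower bound $a'\in\A^+$.
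Hence the sequences $s_k$ are pairwise comparable, and $a'\leq a\wedge b_s$ for $s:=\bigcup_k s_k$.

In particular, each $a\in A_\a$ meets some $b_s$ with $\dom(s)=\a+1$.
This $b_s$ lies below a member of the antichain $A_\a$, so $b_s\leq a$.
Since $\bigcup_{\a<\o_1}A_\a$ is dense, so is the range of the embedding.
\kdok

\section{Antichains in {\boldmath${}^{<\l}\k$} and in the reduced power}\label{S4}

Throughout this section we assume ($\ast$) and write
$$
T:={}^{<\l}\k,\qquad \theta:=|T|=\k^{<\l},\qquad \mu:=\max\{\o_1,\cf(\l)\}.
$$
Then $\mu$ is regular and uncountable, and $\mu\leq\k\l\leq\theta$.
We treat $T$ as a dense subset of $\Col(\l,\k)^+$:
extensions are smaller, and two sequences are disjoint in the algebra iff they are incomparable.
As $\l$ is an infinite cardinal, $T$ is closed under concatenation.

\subsection{The tree}

\begin{prop}\label{P1}
(a) $T$ contains an antichain of size $\theta$.

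(b) There are antichains $S_\a\subset T$, $\a<\mu$, with the following property:
for each countable $X\subset T$ there is $\a<\mu$ such that every $t\in X$ has an extension in $S_\a$.
\end{prop}
\dok
(a) For $t\in T$ let $z_t$ be the sequence of zeros of length $\dom(t)$, and consider the sequences $z_t\cat\la 1\ra\cat t$.
Those obtained from $s\neq t$ are incomparable:
they differ at the place $\dom(s)$ if $\dom(s)<\dom(t)$, and in their last parts if $\dom(s)=\dom(t)$.

(b) By (a) there are pairwise incomparable $m_\a\in T$, $\a<\mu$.
Fix a cofinal set $C\subset\l$ of order type $\cf(\l)$, put
$$
U_\a:=\{s\cat m_\a: s\in T\land\dom(s)\in C\},
$$
and let $S_\a$ be the set of $\subset$-minimal elements of $U_\a$. Clearly, $S_\a$ is an antichain.

Say that $\a$ {\it occurs} in $t\in T$ if $u\subset t$ for some $u\in U_\a$.
There are fewer than $\cf(\l)$ ordinals $\g\in C$ with $\g\leq\dom(t)$,
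and for each of them at most one $\a$ satisfies $(t\rest\g)\cat m_\a\subset t$.
Thus fewer than $\mu$ ordinals occur in $t$.
Since $\mu$ is regular and uncountable, some $\a<\mu$ occurs in no member of $X$.

Given $t\in X$, extend it to some $v\in U_\a$, and let $u$ be the shortest initial segment of $v$ that belongs to $U_\a$.
Then $u\in S_\a$, the sequences $u$ and $t$ are comparable, and $u\not\subset t$ by the choice of $\a$. So $t\subset u$.
\kdok

\subsection{The reduced power}

Let $\A:=\rp(\Col(\l,\k))$ and let $Q$ be the set of all functions from infinite subsets of $\o$ into $T$; thus $|Q|=\theta^\o$.
For $p\in Q$ let $[p]\in\A^+$ be the class of the sequence that agrees with $p$ on $\dom(p)$ and is the zero of $\Col(\l,\k)$ elsewhere.
Since $T$ is dense in $\Col(\l,\k)$, the set $\{[p]:p\in Q\}$ is dense in $\A$.
Applying Proposition \ref{P1}(b) to the range of a member of $Q$ and extending its values, we get
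\begin{equation}\label{EQ3}
\forall a\in\A^+\;\;\exists\a<\mu\;\;\exists p\in Q\;\;\big([p]\leq a\land\ran(p)\subset S_\a\big).
\end{equation}

There are $\theta$ finite partial functions $f$ from $\o$ to $T$,
so by Proposition \ref{P1}(a) we can assign to them pairwise incomparable codes $w_f\in T$.
For $p,q\in Q$ define $p*q\in Q$, with the same domain as $p$, by
$$
(p*q)(i):=p(i)\cat w_{q\upharpoonright i},
$$
where $q\rest i$ is the restriction of $q$ to $\{j\in\dom(q):j<i\}$. Then $[p*q]\leq[p]$.
Moreover, if $p(i)$ and $p'(i)$ are equal or incomparable for each $i\in\dom(p)\cap\dom(p')$, then
\begin{equation}\label{EQ4}
q\neq q'\;\Rightarrow\;[p*q]\wedge[p'*q']=0.
\end{equation}
Indeed, for all large $i$ in the common domain we have $q\rest i\neq q'\rest i$.
For such $i$ the sequences $(p*q)(i)$ and $(p'*q')(i)$ are incomparable,
because either they extend incomparable sequences, or they continue the same sequence by incomparable codes.

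\begin{prop}\label{P2}
(a) $\A$ has an antichain of size $\theta^\o$ below each $a\in\A^+$, and no larger antichains.

(b) Some dense subset of $\A^+$ is a union of $\mu$ antichains.

(c) If $\cf(\l)\leq\fc$, then some dense subset of $\A^+$ is a union of $\fh$ antichains.
\end{prop}
\dok
(a) If $[p]\leq a$, then the elements $[p*q]$, $q\in Q$, lie below $a$ and are pairwise disjoint by (\ref{EQ4}).
No antichain is larger than the dense set $\{[p]:p\in Q\}$.

(b) For $\a<\mu$ let
$$
A_\a:=\{[p*p]:p\in Q\land\ran(p)\subset S_\a\}.
$$
Any two members of $S_\a$ are equal or incomparable, so $A_\a$ is an antichain by (\ref{EQ4}).
The union of these sets is dense by (\ref{EQ3}).

(c) Now $\mu\leq\fc$, so for each $M\in[\o]^\o$ we can fix pairwise almost disjoint sets $M_\a\in[M]^\o$, $\a<\mu$.
With $\CH_\b$, $\b<\fh$, as in Fact \ref{F1}, let
$$
B_\b:=\big\{[p*p]:p\in Q\land\exists M\in\CH_\b\;\exists\a<\mu\;(\dom(p)\subset M_\a\land\ran(p)\subset S_\a)\big\}.
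$$
Suppose that $p\neq p'$ satisfy this condition.
If they have the same witness $\la M,\a\ra$, then (\ref{EQ4}) applies; otherwise $\dom(p)\cap\dom(p')$ is finite.
In both cases $[p*p]\wedge[p'*p']=0$, so $B_\b$ is an antichain.

Given $a\in\A^+$, take $\a$ and $p$ from (\ref{EQ3}), and then $\b<\fh$ and $M\in\CH_\b$ with $M\setminus\dom(p)$ finite.
The restriction $r$ of $p$ to $M_\a\cap\dom(p)$ belongs to $Q$, and $[r*r]$ is an element of $B_\b$ below $a$.
\kdok

\section{Completions of the iterated powers}\label{S5}

\begin{te}\label{T2}
Assume $(\ast)$. If $\cf(\l)\leq\o_1$, or if $\cf(\l)\leq\fc$ and $\fh=\o_1$, then for all $n\in\N$
$$
\ro(\rp^n(\Col(\l,\k)))\cong\Col(\o_1,(\k^{<\l})^\o).
$$
\end{te}
\dok
Put $\B:=\Col(\l,\k)$ and $\nu:=(\k^{<\l})^\o$. For $n=1$ we apply Theorem \ref{T1} to $\rp(\B)$.
Condition (i) is Fact \ref{F3}(a) and condition (ii) is Proposition \ref{P2}(a).
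Condition (iii) is Proposition \ref{P2}(b) if $\cf(\l)\leq\o_1$, and Proposition \ref{P2}(c) otherwise.

Since $(\nu^{<\o_1})^\o=\nu$, the case $n=1$ applied to the cardinals $\o_1$ and $\nu$ gives
$\ro(\rp(\Col(\o_1,\nu)))\cong\Col(\o_1,\nu)$.
So, if the claim holds for $n$, then by Fact \ref{F3}(b)
$$
\ro(\rp^{n+1}(\B))\cong\ro(\rp(\ro(\rp^n(\B))))\cong\ro(\rp(\Col(\o_1,\nu)))\cong\Col(\o_1,\nu),
$$
which completes the induction.
\kdok

\begin{cor}[Kurili\'c {\cite[Theorem 7.1]{Kur}}]\label{C1}
Assume $(\ast)$. Then (\ref{EQ1}) and (\ref{EQ2}) hold for all $n\in\N$ in each of the following cases:

(a) $\cf(\l)\leq\fc$, $\fh=\o_1$ and {\rm SCH} holds;

(b) $\cf(\l)=\o$, $\fb=\fd$ and $0^\sharp$ does not exist.
\end{cor}
\dok
Theorem \ref{T2} gives (\ref{EQ1}).
SCH holds in both cases, so Fact \ref{F2} with $\theta=\k^{<\l}$ turns (\ref{EQ1}) into (\ref{EQ2}).
The equality $\fb=\fd$ is not needed.
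\kdok

\begin{ex}\rm
By Theorem \ref{T2}, ZFC proves that for all $n\in\N$ the completion of $\rp^n(\Col(\o,\o_1))$ is $\Col(\o_1,\fc)$,
and that the completion of $\rp^n(\Col(\o,\aleph_\o))$ is $\Col(\o_1,\aleph_\o^{\aleph_0})$.
In contrast, for $\o_1<\cf(\l)\leq\fc$ the hypothesis $\fh=\o_1$ cannot simply be deleted.
As observed in \cite[Example 5.2]{Kur} on the basis of \cite{Dow},
under ${\mathfrak p}=\fc>\o_1$ the algebra $\rp(\Col(\fc,\fc))$ does not collapse $\fc$, so its completion is not $\Col(\o_1,\fc)$.
\end{ex}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BH}
B.\ Balcar, M.\ Hru\v s\'ak,
Distributivity of the algebra of regular open subsets of $\beta{\mathbb R}\setminus{\mathbb R}$,
Topology Appl.\ 149 (2005) 1--7.
\bibitem{BPS}
B.\ Balcar, J.\ Pelant, P.\ Simon,
The space of ultrafilters on $N$ covered by nowhere dense sets,
Fund.\ Math.\ 110 (1980) 11--24.
\bibitem{BS1}
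B.\ Balcar, P.\ Simon,
On collections of almost disjoint families,
Comment.\ Math.\ Univ.\ Carolin.\ 29 (1988) 631--646.
\bibitem{BS2}
B.\ Balcar, P.\ Simon,
Disjoint refinement,
in: J.\ D.\ Monk, R.\ Bonnet (eds.), Handbook of Boolean Algebras, Vol.\ 2, North-Holland, Amsterdam, 1989, 333--388.
\bibitem{Blas}
A.\ Blass,
Combinatorial cardinal characteristics of the continuum,
in: M.\ Foreman, A.\ Kanamori (eds.), Handbook of Set Theory, Springer, Dordrecht, 2010, 395--489.
\bibitem{Dow}
A.\ Dow,
Tree $\pi$-bases for $\beta N-N$ in various models,
Topology Appl.\ 33 (1989) 3--19.
\bibitem{Jech}
T.\ Jech,
Set Theory, The Third Millennium Edition, Springer, Berlin, 2003.
\bibitem{KS}
M.\ Kojman, S.\ Shelah,
Fallen cardinals,
Ann.\ Pure Appl.\ Logic 109 (2001) 117--129.
\bibitem{Kord}
M.\ S.\ Kurili\'c,
Forcing with copies of countable ordinals,
Proc.\ Amer.\ Math.\ Soc.\ 143 (2015) 1771--1784.
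\bibitem{Kordu}
M.\ S.\ Kurili\'c,
Forcing with copies of uncountable ordinals,
arXiv:2401.00302 (2024).
\bibitem{Kur}
M.\ S.\ Kurili\'c,
Reduced products of collapsing algebras,
arXiv:2403.17930 (2024).
\end{thebibliography}
}
\end{document}
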